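# Near-Complete Conversion of a Condensate into Spin-Entangled Atom Clouds by Photon Exchange in a Lossy Cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon exchange in an optical cavity turns condensed atoms into pairs with correlated spin and momentum, but every escaping photon leaves an unpaired atom behind. We determine theoretically how much entanglement this mechanism can deliver, treating pump depletion and photon loss exactly. For two equally strong scattering channels, the distillable entanglement between the outgoing clouds is an explicit function of their atom numbers. If the energy offset of a pair is cancelled, a condensate of $N$ atoms is almost fully converted at the cost of only $1.88\sqrt N$ photons, at any cavity detuning. The clouds then share $\frac12\log_2N-1.805$ ebits for large $N$ and approach the maximal Bell violation without postselection. The logarithmic growth survives unequal channels, classical seeds and atom loss. We also prove a speed limit for arbitrary time-dependent drives, which a constant resonant drive approaches to within one ebit.

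---

Sources of entangled massive particles underpin tests of quantum mechanics and quantum-enhanced interferometry. Split condensates have displayed entanglement and Einstein-Podolsky-Rosen (EPR) steering between separated clouds [1]. Atom pairs from collisions have recently violated a Bell inequality in their motion, at about 0.02 atoms per mode [2].

Cavity photons provide a faster, tunable pairing mechanism [3–5]. Finger *et al.* [6] used it to produce thousands of pairs in selected spin and momentum modes, through either one or two scattering channels. They measured correlations rather than entanglement, and their description of the entangled state assumes an undepleted pump and no dissipation.

However, that experiment loses a photon after about ten pairs, and its pump is visibly depleted. A recent proposal mitigates such loss by postselection [7]. Other work puts collective emission to use. Masson and Parkins showed that spin-1 atoms decaying through a single channel emit of order $\sqrt N$ photons, whose number heralds a Dicke state of one ensemble [8]. Kaubruegger *et al.* used collective decay of two ensembles for differential sensing [9]. These results leave open how much entanglement the two momentum clouds can share when the light is not monitored.

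Here, we answer this question within the few-mode description of Ref. [6]. We extend the conservation law behind Ref. [8] to two channels and show that it raises the number of pairs per lost photon from a constant to order $\sqrt N$. We obtain the entanglement exactly and bound the speed at which any drive can create it. All results are analytical, and the derivations are in the Supplemental Material.

We consider $N$ atoms, initially in the pump mode $c$ with zero momentum and $m=0$. Cloud $A$ has momentum $+\hbar k$ and modes $a_\pm$ with $m=\pm1$. Cloud $B$ has momentum $-\hbar k$ and modes $b_\pm$ with $m=\mp1$. Emission of a cavity photon in channel $j=\pm$ acts on the atoms as

$$L_j=a_j^\dagger c+c^\dagger b_j. \tag{1}$$

With the cavity field eliminated and $\hbar=1$, the master equation is

$$\dot\rho=-i[H,\rho]+\sum_j\gamma_j\mathcal D[L_j]\rho,\qquad H=\frac{\omega_0}{2}(N_A+N_B)+\sum_j\chi_jL_j^\dagger L_j, \tag{2}$$

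where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. Here $N_{A,B}$ are the cloud populations and $\omega_0$ is the pair energy offset. The rates

$$\chi_j=\frac{\eta^2\delta_j}{\delta_j^2+\kappa^2},\qquad \gamma_j=\frac{2\eta^2\kappa}{\delta_j^2+\kappa^2}$$

are set by the Raman coupling $\eta$, the detunings $\delta_j$ and the field decay rate $\kappa$. Up to the normalization of $\chi_j$, Eq. (2) is the model of Ref. [6] on its five principal modes, including the exchange terms. We call the channels *balanced* if $\chi_\pm=\chi$ and $\gamma_\pm=\gamma$. The imbalance $\ell=N_A-N_B$ counts the lost photons.

Our measure is the distillable entanglement $E_D$ between $A$ and $B$, with the pump and the light discarded. It is the number of Bell pairs (ebits) per run that local operations and classical communication can extract from many runs. With a single channel the clouds are diagonal in the Fock basis, so $E_D=0$. For two balanced channels we find

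$$E_D=\left\langle\log_2\frac{N_A+1}{N_A-N_B+1}\right\rangle. \tag{3}$$

This identity holds for every $N$, at all times, and for arbitrary time-dependent $\omega_0$, $\chi$ and $\gamma$. It also holds with the additional $m=0$ mode simulated in Ref. [6]. Within the model, atom counting alone therefore determines the entanglement.

The reason is that, at given atom numbers, the state is a large-spin singlet from which $\ell$ atoms of $B$ are missing. Lossy singlets have been studied for photons [10], and the logarithm in Eq. (3) is known as the coherent information of an optimal cloner [11]. We show that the nonlinear dynamics produces exactly these states, and that two-way communication cannot improve on this value.

The entanglement can be detected with spin rotations and atom counting. In terms of the collective spins $\mathbf J^{A,B}$ of the two-mode clouds,

$$\xi^2\equiv\frac{2}{\langle N_B\rangle}\left\langle\Big(\mathbf J^B-\frac{N_B}{N_A}\mathbf J^A\Big)^2\right\rangle=\frac{\langle \ell N_B/N_A\rangle}{\langle N_B\rangle}. \tag{4}$$

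Unsteerable states obey $\xi^2\ge1$ [12]. Cloud $A$ thus steers cloud $B$ whenever $\langle N_B\rangle>0$, regardless of the photon loss.

Equations (3) and (4) identify the number of pairs per lost photon as the figure of merit. In the parametric-amplifier regime of Ref. [6], this number does not grow with $N$. At maximal gain ($\omega_0=-2N\chi$), with an undepleted pump and to first order in $\gamma$, it equals $(|\chi|/\gamma)\tanh(N|\chi|t)$. For $|\chi|/\gamma\approx10$, Eq. (3) then gives an estimate of $\log_2 11\approx3.5$ ebits.

Setting $\omega_0=0$ removes this ceiling. The dynamics then conserves an SO(5) angular momentum $s$, which is of order $\sqrt N$ in the initial state and bounds the number of emitted photons. For any constant $\chi_\pm$ and $\gamma_\pm>0$, balanced or not, the atoms relax to a dark state with

$$\langle\ell\rangle=\Big[\tfrac32\sqrt{\tfrac\pi2}+o(1)\Big]\sqrt N,\qquad N-2\langle N_B\rangle\le(2+\sqrt6)\sqrt{N+3}, \tag{5}$$

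$$E_D\ge\frac12\log_2N-\frac32-\frac{1-\gamma_{\rm E}}{2\ln2}+o(1), \tag{6}$$

where $\gamma_{\rm E}$ is Euler's constant. Equality holds in Eq. (6) for balanced channels.

For $N=8\times10^4$, as in Ref. [6], more than 98% of the atoms are paired. The large-$N$ expressions give 75 pairs per lost photon, 6.3 ebits and $\xi^2\approx0.013$. These values also apply at $\delta_\pm=0$, where the coherent coupling vanishes. Logarithmic entanglement is known in stationary states of spin chains confined to a singlet sector [13]. Here it develops from a product state.

The final state is nonlocal at macroscopic occupation. Using block pseudospins [14], we construct two binary observables per cloud whose Clauser-Horne-Shimony-Holt (CHSH) parameter tends to $2\sqrt2$ as $N\to\infty$, with no run discarded. These observables require nonlinear local control. By comparison, the Bell state discussed in Ref. [6] is a single postselected pair in a lossless cavity.

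The pair modes need not start in vacuum. For *any* $N$-atom initial state with a mean number $\bar n$ of atoms in these modes, the dark state satisfies

$$E_D\ge\frac12\log_2\frac{N}{48(\bar n+2)}. \tag{7}$$

The entanglement therefore diverges for every seed with $\bar n/N\to0$, whether coherent or thermal.

We next ask whether another protocol could be faster. Define the drive exposure $R=\frac{N}{2\kappa}\int_0^t\eta^2dt'$. For initially empty pair modes and arbitrary $\eta(t)$, $\delta_\pm(t)$ and $\omega_0(t)$,

$$\langle N_B\rangle\le R\,\langle\ell\rangle,\qquad E_D\le1+\log_2(1+R), \tag{8}$$

where the second bound assumes balanced channels. The detuning does not enter either bound. Conversely, a constant drive with $\delta_\pm=\omega_0=0$ achieves

$$E_D\ge\log_2R-o(1)\qquad\text{for }1\ll R\ll\sqrt N. \tag{9}$$

In this range, no detuning or pulse shape gains more than $1+o(1)$ ebits over the purely dissipative protocol. At $\omega_0=0$ and any balanced detuning, the entanglement exceeds $\frac12\log_2N-4-o(1)$ at the time $T=1/(\gamma\sqrt N)$. The parameters of Fig. 4(a) of Ref. [6] correspond to $\eta\approx2\pi\times2.2$ kHz, which on resonance gives $T\approx75\ \mu$s.

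Finally, we include spontaneous scattering as atom loss at rate $\Gamma$ from all five modes during the pulse. On resonance, $\gamma/\Gamma$ is proportional to the single-atom cooperativity. For balanced channels and $\omega_0=0$, there is a pulse duration $t\le T$, depending only on the parameters, for which

$$E_D\ge\frac12\log_2N-7\log_2(1+\Gamma/\gamma)-55. \tag{10}$$

The leading coefficient of Eq. (6) thus survives at any fixed cooperativity. The constants in Eq. (10) are not optimized, so it establishes the scaling but gives no useful number at present atom numbers. We have not proved a matching upper bound with atom loss.

Equations (5)–(10) assume that the five modes form a closed system. In the standing-wave cavity of Ref. [6], higher momentum modes become populated at strong depletion and would have to be suppressed. A running-wave cavity mode with separately addressed Raman transitions is a possible route. Collisions are neglected, and we estimate that $\omega_0$ must be cancelled to within about $\gamma$. Under these conditions, photon exchange offers a deterministic source of separated, entangled matter waves that uses nearly the whole condensate.

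---

# Supplemental Material

Throughout, $\log=\log_2$, $n=N_A+N_B$ and $n_0=c^\dagger c$. We denote the right-hand side of Eq. (3) by $\mathcal E$.

## Symmetries and equations of motion

Define

$$K^\dagger=\sum_ja_j^\dagger b_j^\dagger,\qquad Q^\dagger=c^{\dagger2}-2K^\dagger.$$

They satisfy $[K,K^\dagger]=n+2$ and $[Q,Q^\dagger]=4N+10$. The cloud space is spanned by vectors $K^{\dagger p}h$, where $Kh=0$ and $h$ contains $r$ atoms. Likewise, the full space is spanned by vectors $Q^{\dagger p}h'$, where $Qh'=0$ and $h'$ contains $s$ atoms. This defines observables $r$ and $s$, and the commutators give

$$4K^\dagger K=n(n+2)-r(r+2),\qquad Q^\dagger Q=N(N+3)-s(s+3). \tag{S1}$$

In particular,

$$\|K^{\dagger p}h\|^2=\frac{p!\,(r+p+1)!}{(r+1)!}\,\|h\|^2. \tag{S2}$$

A unitary change of modes turns $Q^\dagger$ into a sum of five squares. The eigenspaces of $s$ at fixed $N$ are therefore the irreducible SO(5) representations of spherical harmonics on the four-sphere. Direct calculation gives $[L_j,Q^\dagger]=[L_j^\dagger,Q^\dagger]=0$. Hence $s$ is conserved when $\omega_0=0$, for any rates.

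The local rotations $a\to Ua$, $b\to U^*b$ with $U\in\mathrm U(2)$ leave $K$ and $Q$ invariant. For balanced channels they also leave Eq. (2) invariant. Let $\mathbf J^A=\frac12a^\dagger\boldsymbol\sigma a$ and $\mathbf J^B=\frac12b^\dagger\boldsymbol\sigma^Tb$. Completeness of the Pauli matrices yields

$$2\,\mathbf J^A\!\cdot\mathbf J^B=K^\dagger K-\tfrac12N_AN_B,\qquad(\mathbf J^A-\mathbf J^B)^2=\tfrac14r(r+2). \tag{S3}$$

Thus $r/2$ is the total spin that generates these rotations. The observables $N,s,r,\ell$ commute and obey $|\ell|\le r\le s$.

Expanding Eq. (1) gives

$$\Lambda\equiv\sum_jL_j^\dagger L_j=n_0(N_A+2)+(n_0+1)N_B+K^\dagger c^2+Kc^{\dagger2}. \tag{S4}$$

Comparison with Eq. (S1) shows that

$$2\Lambda=s(s+3)-r(r+2)-\ell=(s-r)(s+r+3)+(r-\ell). \tag{S5}$$

Observables evolve as $d\langle F\rangle/dt=\langle\mathcal GF\rangle$, with $z_j=\gamma_j/2+i\chi_j$ and

$$\mathcal GF=\frac{i\omega_0}{2}[n,F]+\sum_j\Big(z_j[L_j^\dagger,F]L_j+z_j^*L_j^\dagger[F,L_j]\Big). \tag{S6}$$

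In particular, $\mathcal G\ell=\sum_j\gamma_jL_j^\dagger L_j$ is the photon flux.

## Exact entanglement of the clouds

Let $\mathcal P$ be the subspace with $r=\ell$. It is spanned by pump states times vectors $f(a^\dagger)K^{\dagger p}|0\rangle$, where $f$ is a homogeneous polynomial of degree $\ell$ and $p=N_B$. Since

$$b_jfK^{\dagger p}|0\rangle=p\,a_j^\dagger fK^{\dagger(p-1)}|0\rangle,$$

both $L_j$ preserve $\mathcal P$. For balanced channels, $H$ and $\Lambda$ commute with $r$ and $\ell$. The state therefore stays in $\mathcal P$ and remains U(2) invariant.

After the pump is traced out, the state commutes with $n$, because $N$ is fixed, and with $\ell$, by U(2) invariance. At fixed $(N_A,N_B)$, the spin $r/2=\ell/2$ occurs exactly once. If $\Pi_{N_AN_B}$ is its projector, Schur's lemma gives

$$\rho_{AB}=\bigoplus_{N_A\ge N_B}P(N_A,N_B)\,\frac{\Pi_{N_AN_B}}{\ell+1}. \tag{S7}$$

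This argument is unchanged if $c$ is a combination of several $m=0$ modes with different energies.

We use two standard bounds [15,16]. For any separable $\sigma$,

$$S(\rho_A)-S(\rho_{AB})\le E_D\le D(\rho_{AB}\|\sigma),$$

where $S$ is the von Neumann entropy and $D$ the relative entropy.

For the lower bound, both sides measure and announce their atom numbers. In each block, $\rho_A$ is maximally mixed in dimension $N_A+1$ and the joint entropy is $\log(\ell+1)$. Hence $E_D\ge\mathcal E$.

For the upper bound, we average a product state over U(2), following the method of Ref. [17]. In each block, take the state with all atoms in $a_+$ and $b_+$. Within the range of $\Pi$, it overlaps only with $a_+^{\dagger\ell}K^{\dagger p}|0\rangle$. By Eq. (S2), its weight there is

$$\frac{(\ell+p)!\,p!}{\ell!\;p!\,(\ell+p+1)!/(\ell+1)!}=\frac{\ell+1}{N_A+1}.$$

The averaged state $\sigma$ is separable and is a combination of total-spin projectors with the same weight on $\Pi$. Therefore

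$$D\Big(\frac{\Pi}{\ell+1}\Big\|\,\sigma\Big)=\log\frac{N_A+1}{\ell+1}.$$

Mixing these states with the probabilities $P(N_A,N_B)$ gives $E_D\le\mathcal E$, which proves Eq. (3).

Any other $N$-atom state on $\mathcal P$ is brought to the form (S7) by a shared random U(2) rotation. This is a local operation and preserves the atom numbers. Hence

$$E_D\ge\mathcal E\quad\text{for every state supported on }\mathcal P. \tag{S8}$$

For steering, Eqs. (S1) and (S3) give $\mathbf J^A\!\cdot\mathbf J^B=N_B(N_A+2)/4$ on $\mathcal P$. It follows that

$$\Big(\mathbf J^B-\frac{N_B}{N_A}\mathbf J^A\Big)^2=\frac{N_B(N_B+2)}4-\frac{N_B^2(N_A+2)}{4N_A}=\frac{\ell N_B}{2N_A},$$

with $N_B/N_A=0$ for empty clouds. This is Eq. (4). In a local-hidden-state model, condition on the hidden variable and on $N_B$. Each mean-square inference error is then at least the variance of the corresponding component of $\mathbf J^B$. The three variances sum to at least $N_B/2$, so $\xi^2\ge1$.

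## Lower bound on the cloud population

Pump depletion is controlled by the operator inequality

$$W\equiv(s+1)(s+2)\ \ge\ (r+1)^2\,\frac{N+3}{n+3}, \tag{S9}$$

a discrete analogue of Hardy's inequality.

Both sides preserve each chain of normalized $N$-atom states $|p\rangle\propto K^{\dagger p}h\otimes|n_0=N-r-2p\rangle$. Their matrix elements depend on $h$ only through $r$, so we may take $\ell=r$. By Eqs. (S2) and (S4), $\Lambda$ is then tridiagonal. Its diagonal elements are $x_p^2+y_p^2$ and its off-diagonal elements are $x_py_{p+1}$, where

$$x_p^2=n_0(p+r+2),\qquad y_p^2=(n_0+1)p,$$

and $n_0$ is evaluated at $p$.

Set $\alpha=(r+1)/2$ and $\theta_p=(p+1)/(p+1+\alpha)$. For any amplitudes $\psi_p$,

$$2|x_py_{p+1}\psi_p\psi_{p+1}|\le\theta_px_p^2|\psi_p|^2+\theta_p^{-1}y_{p+1}^2|\psi_{p+1}|^2.$$

Thus $\Lambda$ is bounded below by the diagonal operator

$$\frac{\alpha n_0(p+1+2\alpha)}{p+1+\alpha}-\alpha(n_0+1)=\frac{2\alpha^2n_0}{n+3}-\alpha.$$

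The terms missing at the ends of the chain only improve this bound. Substituting $n_0=N-n$ and $2\Lambda=W-(r+1)(r+2)$ gives Eq. (S9).

The logarithm is operator monotone, so every state satisfies

$$\langle\log(n+3)\rangle\ge\Big\langle\log\frac{(N+3)(r+1)^2}{W}\Big\rangle. \tag{S10}$$

On $\mathcal P$ we have $N_A+1=(n+\ell+2)/2$. This is at least $(n+3)/2$ for $\ell\ge1$ and at least $(n+3)/3$ for $\ell=0$. Hence

$$\mathcal E\ge\Big\langle\log\frac{(N+3)(\ell+1)}{2W}\Big\rangle-P(\ell=0)\log\tfrac32. \tag{S11}$$

## Statistics of the conserved quantity

In the initial condensate, $n=r=0$ and $\langle\Lambda\rangle=2N$. Equation (S5) and the inverse of Eq. (S9) give

$$\langle s(s+3)\rangle=4N,\qquad\langle(s+1)^{-2}\rangle\le2\langle W^{-1}\rangle\le\frac6{N+3}. \tag{S12}$$

To find the full distribution, average the condensate over SO(5), that is, over its direction $\mathbf e$ on the four-sphere. The result is a constant $\lambda_s$ on each irreducible subspace, whose dimension is $(s+1)(s+2)(2s+3)/6$. The $\lambda_s$ are the eigenvalues of the overlap kernel $(\mathbf e\cdot\mathbf e')^N$. The Funk-Hecke formula gives $\lambda_s=3\,N!/[(N-s)!!\,(N+s+3)!!]$, so

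$$P(s)=\frac{(s+1)(s+2)(2s+3)\,N!}{2\,(N-s)!!\,(N+s+3)!!},\qquad s=N,N-2,\dots \tag{S13}$$

By Stirling's formula, $x=s/\sqrt N$ converges in distribution to the density $\frac12x^3e^{-x^2/2}$. Equation (S12) makes $x$ and $\log[(s+1)/\sqrt N]$ uniformly integrable. Therefore

$$\frac{\langle s\rangle}{\sqrt N}\to\frac32\sqrt{\frac\pi2},\qquad\Big\langle\log\frac{s+1}{\sqrt N}\Big\rangle\to\frac12+\frac{1-\gamma_{\rm E}}{2\ln2}. \tag{S14}$$

## Dark state for unequal channels and classical seeds

Let $\omega_0=0$ and $\gamma_{\min}=\min_j\gamma_j>0$, with an arbitrary initial state. Equation (S5) implies $2\Lambda\ge s-\ell$. Since $s$ is conserved,

$$\frac{d}{dt}\langle s-\ell\rangle\le-\frac{\gamma_{\min}}2\langle s-\ell\rangle.$$

The weight outside the subspace $\ell=r=s$ therefore decays exponentially, and so does $\langle\Lambda\rangle$. Every term of $\dot\rho$ contains $L_j\rho$ or its adjoint, whose trace norm is at most $\langle\Lambda\rangle^{1/2}$. Hence $\rho(t)$ converges to a state with $\ell=r=s$ and the initial distribution of $s$. This state lies in $\mathcal P$, so Eq. (S8) applies.

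In the dark state, Eq. (S11) and $N_A\le(N+s)/2$ give

$$\Big\langle\log\frac{N+3}{2(s+2)}\Big\rangle-P(s=0)\log\tfrac32\ \le\ \mathcal E\ \le\ \Big\langle\log\frac{N+s+2}{2(s+1)}\Big\rangle. \tag{S15}$$

For an unseeded condensate, both sides have the same asymptotic value by Eqs. (S12)–(S14). This proves Eq. (6).

Dividing Eq. (S9) by $(r+1)^2$ gives $\langle n_0/(n+3)\rangle\le\langle1/(s+1)\rangle$ in the dark state. With Eq. (S12), this yields $\langle n_0\rangle\le\sqrt{6(N+3)}$. Equation (5) now follows from $N-2N_B=n_0+s$, the bound $\langle s\rangle\le2\sqrt N$, and Eq. (S14).

For seeds, the triangle inequality applied to Eq. (1) gives $\Lambda\le2n_0(N_A+2)+2(n_0+1)N_B$. With Eq. (S5) and $r\le n$,

$$s(s+3)\le4n_0(n+2)+n(n+5)\le4N(n+2).$$

Evaluating this in the initial state gives $\langle(s+2)^2\rangle\le\frac{16}3(N+3)(\bar n+2)$. The left side of Eq. (S15) is at least $\langle\log[(N+3)/(3(s+2))]\rangle$. Jensen's inequality then proves Eq. (7).

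## Bell violation without postselection

We use the unseeded dark state in the form (S7), applying a shared random rotation if the channels are unequal. By Eq. (5), the conditions $\ell\le N^{3/5}$ and $N_A\ge N/4$ hold with probability tending to one. All estimates below are uniform over such blocks.

Let $|x\rangle$ denote $x$ atoms in the $+$ mode of a cloud. Expanding $a_+^{\dagger i}a_-^{\dagger(\ell-i)}K^{\dagger p}|0\rangle$ gives $\Pi/(\ell+1)=\sum_{i=0}^\ell|v_i\rangle\langle v_i|$, where

$$|v_i\rangle=\sum_x\sqrt{\frac{w(i|x)}{N_A+1}}\;|x\rangle_A|x-i\rangle_B,\qquad w(i|x)=\frac{\binom xi\binom{N_A-x}{\ell-i}}{\binom{N_A}{\ell}}.$$

Set $q=\lfloor N^{2/3}\rfloor$ and divide the levels of each cloud into consecutive groups of $2q$. Let $Z=+1$ on the lower half of each group and $Z=-1$ on the upper half. Let $X$ exchange $|x\rangle$ and $|x+q\rangle$ within a group. Cloud $A$ measures $Z$ or $X$, and cloud $B$ measures $(Z\pm X)/\sqrt2$. On the last, incomplete group, all observables are set to $+1$. That group has probability $O(q/N)$, because both marginals are uniform.

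Call $x$ regular if it lies in a lower half, is at least $\ell$ above the bottom of its group, and obeys $x+2q\le N_B$. Since $\ell\ll q\ll N$, regular values make up a fraction $\frac12-o(1)$ of all values. If $x$ or $x-q$ is regular, the two $Z$ outcomes agree, so $\langle Z_AZ_B\rangle\to1$. All amplitudes and all matrix elements of $X$ are nonnegative, and hence

$$\langle X_AX_B\rangle\ge\frac2{N_A+1}\sum_{x\ \rm regular}\ \sum_i\sqrt{w(i|x)\,w(i|x+q)}.$$

The hypergeometric law $w(\cdot|x)$ is within $4\ell/N_A$ in total variation of the binomial law with $\ell$ trials and success probability $x/N_A=\sin^2\vartheta_x$ [18]. For the two binomial laws, the inner sum equals $\cos^\ell(\vartheta_{x+q}-\vartheta_x)$. When $x/N_A$ stays away from 0 and 1, this is $1-O(\ell q^2/N^2)$, which tends to one. The excluded fraction of $x$ can be made arbitrarily small, so $\langle X_AX_B\rangle\to1$. The CHSH parameter is therefore

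$$\sqrt2\,\big(\langle Z_AZ_B\rangle+\langle X_AX_B\rangle\big)+o(1)\to2\sqrt2.$$

## Speed limit and resonant drive

At every detuning, $|z_j|^2/\gamma_j=\eta^2/(2\kappa)=\dot R/N$. Equation (S6) gives

$$\mathcal GN_B=-\sum_j\big(z_j\,b_j^\dagger cL_j+{\rm H.c.}\big). \tag{S16}$$

Since $(n_0+1)N_B\le NN_B$, the Cauchy-Schwarz inequality yields

$$\frac{d\langle N_B\rangle}{dt}\le2\Big(\dot R\,\langle N_B\rangle\,\frac{d\langle\ell\rangle}{dt}\Big)^{1/2}.$$

Integrating $d\sqrt{\langle N_B\rangle}/dt$ and applying Cauchy-Schwarz in time proves the first bound in Eq. (8).

For the second bound, consider $F=(N_B+1)/(\ell+1)$. Only sectors with $\ell\ge0$ are populated, and each jump raises $\ell$ by one. In a sector of fixed $\ell$, treated as a number,

$$\mathcal GF=-\sum_j\Big(\gamma_jL_j^\dagger VL_j+z_jB_j^\dagger L_j+z_j^*L_j^\dagger B_j\Big),$$

$$V=\frac{N_B+1}{(\ell+1)(\ell+2)},\qquad B_j=\frac{c^\dagger b_j}{\ell+1}.$$

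Completing the square gives

$$\mathcal GF\le\sum_j\frac{|z_j|^2}{\gamma_j}B_j^\dagger V^{-1}B_j=\frac{\dot R}N\,\frac{\ell+2}{\ell+1}\,(n_0+1)\,\mathbb 1_{N_B\ge1}\le2\dot R.$$

Hence $\langle F\rangle\le1+2R$. Because $(N_A+1)/(\ell+1)\le F+1$, Eq. (3) and Jensen's inequality give $E_D\le\log(2+2R)$.

Now take $\omega_0=0$ and constant balanced rates. For a function of $s$ and $\ell$, Eq. (S6) reduces to $\mathcal GF=\gamma\Lambda[F(s,\ell+1)-F(s,\ell)]$. At fixed $s$, the imbalance is thus a classical birth process with rate $\frac\gamma2[W-(\ell+1)(\ell+2)]$.

Fix $0<\theta<1$, and let $\ell_*$ be the first nonnegative integer with $(\ell_*+1)(\ell_*+2)>\theta^2W$. Then $\ell_*+1\ge\theta\sqrt{W/2}$, and below $\ell_*$ the rate is at least $\gamma(1-\theta^2)W/2$. So $\ell$ stochastically dominates the minimum of $\ell_*$ and a Poisson variable $y$ of mean $\mu=\gamma t(1-\theta^2)W/2$. Since $\langle1/(y+1)\rangle\le1/\mu$,

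$$\Big\langle\frac1{\ell+1}\Big\rangle_s\le\frac1\mu+\frac{\sqrt2}{\theta\sqrt W}.$$

We insert this into Eq. (S11), using Jensen's inequality and $\langle\sqrt W\rangle\le2\sqrt{N+3}$:

$$E_D\ge-\log\left[\frac4{(1-\theta^2)N\gamma t}+\frac{4\sqrt2}{\theta\sqrt N}\right]-\big\langle e^{-\gamma ts(s+3)/2}\big\rangle\log\tfrac32. \tag{S17}$$

The last term vanishes when $N$ and $N\gamma t$ diverge, by the limit law of $s$. On resonance $R=N\gamma t/4$, and the choice $\theta=(R/\sqrt N)^{1/3}$ proves Eq. (9). The choice $t=T$ and $\theta=0.7$ gives $E_D\ge\frac12\log N-4-o(1)$ for any $\chi$.

## Atom loss during the pulse

We add $\Gamma\mathcal D[v]$ to Eq. (2) for each of the five modes $v$, with balanced channels and $\omega_0=0$. Write $\nu=\sqrt N$ and $\beta=1+\Gamma/\gamma$, and let $N'$ be the surviving atom number. We may assume $\Gamma T\le1$, since otherwise the right side of Eq. (10) is negative.

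*Statistics of $s$.* The functions of $(N',s)$ are exactly the number-conserving, SO(5)-invariant operators. The cavity dynamics leaves each of them fixed, and uniform loss maps them into each other. Their distribution is therefore that of a condensate with binomially distributed $N'$. For $t\le T$ we have $\langle1/(N'+1)\rangle\le e/N$. Equation (S12) then gives

$$\langle s\rangle\le2\nu,\quad\langle(s+1)^2\rangle\le5N,\quad\langle(s+1)^{-2}\rangle\le\frac{6e}N,\quad\Big\langle\frac W{N'+3}\Big\rangle\le4. \tag{S18}$$

*Departure from $\mathcal P$.* Let $M=[L_+,L_-]=a_+^\dagger b_--a_-^\dagger b_+$ and

$$Y=M^\dagger M=(N_A+1)N_B-K^\dagger K=\tfrac14\big[r(r+2)-\ell(\ell+2)\big].$$

The relations $[M,L_\pm]=0$ and $[M^\dagger,L_\pm]=\pm L_\mp^\dagger$ imply $\sum_jL_j^\dagger[Y,L_j]=-Y$, so $\mathcal GY=-\gamma Y$. The operator $Y-N_B$ is quartic and normally ordered, so atom loss damps it at the rate $2\Gamma$. We obtain

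$$\frac{d\langle Y\rangle}{dt}=-(\gamma+2\Gamma)\langle Y\rangle+\Gamma\langle N_B\rangle,\qquad\langle Y\rangle\le\Gamma NT=\frac{\nu\Gamma}\gamma. \tag{S19}$$

*Entropy of the clouds.* The state remains U(2) invariant. In each block $(N_A,N_B)$, label its eigenvectors $I=1,2,\dots$ in order of increasing $r$. Then

$$I\le\tfrac14\big[(r+2)^2-\ell^2\big]\le Y+s+1,$$

and hence $\langle I\rangle\le3\beta\nu$. A positive integer variable has entropy at most $\log(e\langle I\rangle)$, which bounds the mean block entropy. The larger cloud is maximally mixed in dimension at least $(n+3)/3$. The lower bound of Ref. [15], combined with Eq. (S10) at each $N'$ and with Eq. (S18), gives

$$E_D\ge2\langle\log(r+1)\rangle-\log(36e\beta\nu). \tag{S20}$$

*Growth of $r$.* Define

$$g(\ell)=\Big(\frac{\nu}{|\ell|+\nu^{1/3}}\Big)^{1/2},\qquad f(\ell+1)-f(\ell)=g(\ell),\qquad f(0)=0.$$

Then $|g(\ell)-g(\ell-1)|\le\frac12$, $\ell g(\ell)\le N$ and $f(\ell)\le2\sqrt{\nu|\ell|}$. It follows that

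$$\frac{d\langle f\rangle}{dt}=\gamma\langle\Lambda g\rangle+\Gamma\big\langle N_Bg(\ell)-N_Ag(\ell-1)\big\rangle\ge\gamma\langle\Lambda g\rangle-\tfrac32\Gamma N.$$

Let an overline denote the time average over $[0,T]$. Since $\langle f\rangle\le2\sqrt2\,\nu$, integration gives $\overline{\langle\Lambda g\rangle}\le3\beta N$.

Set $u=\max\{1,\nu/(r+1)\}$. If $r+1\le\nu$, then $|\ell|+\nu^{1/3}\le2(r+1)^{2/3}\nu^{1/3}$, so $u^{1/3}\le\sqrt2\,g$. Equation (S5) also gives $(s+1)^2\le2\Lambda+(r+1)^2$. Including the case $u=1$, these commuting observables satisfy

$$(s+1)^2u^{1/3}\le2\sqrt2\,\Lambda g+N+(s+1)^2.$$

The time-averaged expectation of the right side is at most $15\beta N$. Jensen's inequality and Eq. (S18) then yield

$$\overline{\langle\log u\rangle}\le3\log(90e\beta).$$

Inserting $\log(r+1)\ge\log\nu-\log u$ into Eq. (S20) gives

$$\overline{E_D}\ge\log\nu-7\log\beta-6\log(90e)-\log(36e).$$

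The last two terms sum to less than 55 in magnitude. The entanglement is at least its time average at some $t\le T$, which proves Eq. (10).
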